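\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Intrinsic polyharmonic map heat flow]{Global existence and partial regularity of the intrinsic polyharmonic map heat flow in subcritical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any closed Riemannian manifolds $M^n$ and $N$, any integer $k$ with $2k>n\ge2$, and any smooth initial map, we construct a global solution of the gradient flow of the intrinsic $k$-energy away from a closed singular set. Every time slice of this set is $(n-2)$-rectifiable and has finite $\cH^{n-2}$-measure. If $N$ carries no harmonic spheres of dimensions $2,\dots,m$, then every slice has dimension at most $n-m-2$. In particular, the flow is smooth for all time if $N$ carries no harmonic spheres. No assumption is made on the curvature of $N$ or on the size of the data.
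\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$, and let $N\subset\R^L$ be a closed Riemannian submanifold. This paper concerns the intrinsic polyharmonic map heat flow of order $k$: a map $u:M\times[0,T)\to N$ solves
\begin{equation}\label{flow}
\partial_tu=-\operatorname{grad}\cE(u),\qquad u(\cdot,0)=u_0\in C^\infty(M,N),
\end{equation}
where the gradient is taken in $L^2$ and
\begin{equation}\label{functional}
\cE(u)=E_k(u)+\int_MQ(u),\qquad E_k(u)=\frac12\int_M\big\langle\cL^{k-2}\tau(u),\tau(u)\big\rangle .
\end{equation}
Here $\tau(u)=\Delta u+A(u)(du,du)$ is the tension field, $\nabla$ is the pull-back connection on $u^*TN$, and $\cL=\nabla^*\nabla$. The function $Q$ is a nonnegative term of lower order, specified below; the main case is $Q=0$. We write $e(u)=\frac12|du|^2$ and $E(u)=\int_Me(u)$ for the Dirichlet energy. Note that $E_k(u)=\int_Me_k(u)$, where $e_{2j+2}=\frac12|\cL^j\tau|^2$ and $e_{2j+3}=\frac12|\nabla\cL^j\tau|^2$.

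Higher order energies were proposed by Eells--Sampson \cite{ES}, in the hope that they would have good compactness properties in the subcritical range
\begin{equation}\label{sub}
2k>n .
\end{equation}
The $k$-energy $E_k$ (see \cite{maeta,BMOR}) agrees with their functional for $k=2,3$, and $E_2$ is the bienergy. The hope is not fulfilled in general: Branding--Montaldo--Oniciuc--Ratto \cite{BMOR} showed that the Palais--Smale condition can fail under \eqref{sub}. The basic difficulty is that $E_k$ does not control the $W^{k,2}$-norm. For example, if $M=\Sp^2\times M'$ and $N=\Sp^2$, then the conformal dilations of the first factor have $E_k=0$ and constant Dirichlet energy, and they concentrate along a set of codimension two.

For the extrinsic energies, which do control the $W^{k,2}$-norm, the flow is well understood when $n\le2k$, by the works of Lamm \cite{lamm1}, Gastel \cite{gastel} and Wang \cite{wang}. Much less is known about \eqref{flow}. For $k=2$, Lamm \cite{lamm2} proved global smooth existence when $n\le4$ and $N$ has nonpositive sectional curvature. Moser \cite{moser} described the first singular time when $n=4$, and Laurain--Lin \cite{LL} treated small data with values in spheres. Two recent preprints study the flow of $E_2$ combined with $E$, on surfaces \cite{HM} and on three-manifolds \cite{ses3}. We could not consult their full texts, so the case $k=2$ of our results may overlap with them. For $k\ge3$ we know of no global existence theorem for large data and curved targets.

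We treat every order $k$, the whole range \eqref{sub}, and every closed target. Some notation is needed. Let $D$ be the Levi-Civita derivative of $M$, acting on $\R^L$-valued tensors. Denote by $\cP_w^j$ the set of finite sums of terms
$$B(x,u)\big[D^{j_1}u,\dots,D^{j_l}u\big],\qquad l\ge0,\quad 1\le j_i\le j,\quad j_1+\dots+j_l\le w,$$
where $B$ is multilinear and depends smoothly on $(x,u)$. Throughout the paper we assume \eqref{sub} and
$$Q\in\cP_{2k}^{k-1},\qquad Q\ge0 .$$
This allows $Q=\kappa e(u)$ with $\kappa\ge0$. It also allows the original Eells--Sampson functional for $k=4$, which is $E_4+\frac12\int|R^N(du,du)\tau|^2$ (see \cite{BMOR}). We fix an exponent $p$ such that
\begin{equation}\label{p}
p\ge2,\qquad p>\frac n2,\qquad W^{k-2,2}(M)\subset L^p(M).
\end{equation}
If $k=2$, take $p=2$. If $k\ge3$, such a $p$ exists because \eqref{sub} gives $\frac12-\frac{k-2}n<\min\{\frac12,\frac2n\}$.

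Our first result is

\begin{thm}\label{existence}
For any $u_0\in C^\infty(M,N)$ there exist a closed set $\Sigma\subset M\times(0,\infty)$, with slices $\Sigma_t=\{x:(x,t)\in\Sigma\}$, and a map $u:M\times[0,\infty)\to N$ such that the following hold for every $T<\infty$.
\begin{itemize}
\item[(i)] $u\in L^\infty(0,T;H^1)$ and $\partial_tu\in L^2(M\times(0,\infty))$. On $(M\times[0,\infty))\setminus\Sigma$, the map $u$ is smooth and solves \eqref{flow}.
\item[(ii)] For every $t\le T$, the set $\Sigma_t$ is countably $(n-2)$-rectifiable, and
$$\cH^{n-2}(\Sigma_t)\le C(T),\qquad \operatorname{vol}\{x:\operatorname{dist}(x,\Sigma_t)<r\}\le C(T)r^2\quad(r>0).$$
\item[(iii)] For every $t\le T$, the distributional tension field of $u(t)$ on $M$ satisfies $\|\tau(u(t))\|_{L^p}\le C(T)$, and
\begin{equation}\label{ineq}
\int_{M\setminus\Sigma_t}(e_k+Q)(u(t))+\int_0^t\int_M|\partial_tu|^2\le\cE(u_0).
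\end{equation}
\item[(iv)] The number $\inf\{t:\Sigma_t\ne\emptyset\}$ is the maximal existence time of the classical solution of \eqref{flow}, and $u$ equals that solution before this time.
\end{itemize}
\end{thm}

The size of $\Sigma$ is governed by the harmonic spheres of $N$, whatever the order $k$. We say that $N$ carries a harmonic $\Sp^l$ if there is a nonconstant smooth harmonic map $\Sp^l\to N$.

\begin{thm}\label{dimension}
Let $m\ge2$, and suppose that $N$ carries no harmonic $\Sp^l$ for $2\le l\le m$. Then the set $\Sigma$ in Theorem \ref{existence} can be chosen so that $\dim_{\cH}\Sigma_t\le n-m-2$ for every $t$, and $\Sigma=\emptyset$ if $m\ge n-1$.
\end{thm}

\begin{cor}\label{smooth}
Suppose that $N$ carries no harmonic $\Sp^l$ for $2\le l\le\max\{2,n-1\}$. Then \eqref{flow} has a unique global smooth solution for every smooth $u_0$. If also $Q\ge\kappa e(u)$ for some $\kappa>0$, then all derivatives of $u$ are bounded uniformly in time, and $u(t_i)$ converges smoothly to a critical point of $\cE$ for some $t_i\to\infty$.
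\end{cor}

The hypothesis of Corollary \ref{smooth} holds in every dimension if the universal cover of $N$ has a smooth function with positive definite Hessian. In particular it holds for nonpositively curved targets. When $n\le3$, it also holds for every metric on a surface of nonpositive Euler characteristic.

We obtain $u$ as a limit of the gradient flows of $\cE$ plus a small multiple of the extrinsic $k$-energy. We have no local estimate for $E_k$ along these flows. The proof localizes the Dirichlet energy instead, in four steps:

\noindent(i) $E_k$ and $E$ bound the tension field in $L^p$, by a Sobolev inequality that does not depend on the connection;\\
(ii) every time slice therefore obeys an almost monotonicity formula, and the local Dirichlet energy barely changes on the time scale $r^{2k}$;\\
(iii) every blow-up limit of the flow is a harmonic map, which yields a small energy regularity theorem;\\
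(iv) dimension reduction at a fixed time turns the singular set into harmonic spheres.

The idea of studying a flow through its time slices, viewed as maps with controlled tension, appears in Moser \cite{moser} for the biharmonic flow and in Lin--Wang \cite{LW} for the nematic liquid crystal flow. The blow-up scheme in step (iv) is due to Lin \cite{lin} for stationary harmonic maps, and \cite{LW} adapts it to $L^2$ tension fields when $n=3$. We give the version needed here in full. Theorem \ref{existence} is the analogue for \eqref{flow} of the partial regularity theorem of Chen--Struwe \cite{CS}.

\begin{rem}{\rm
When $\Sigma\neq\emptyset$, we do not claim that the equation of order $2k$ holds across $\Sigma$ in the sense of distributions. Its terms are not known to be integrable there. We also do not claim uniqueness after the first singular time. The range $n\ge2k$, and the original Eells--Sampson functionals with $k\ge5$, are not covered.}
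\end{rem}

Section 2 introduces the regularized flow and its global estimates. Section 3 gives the monotonicity formula and the continuity in time of the local Dirichlet energy. Section 4 proves small energy regularity, and Section 5 analyzes the concentration set. The three results above are proved in Section 6.

\section{Global estimates for the regularized flow}

In this section we show that the regularized flows exist for all time and have uniformly bounded tension fields. Constants $C$ may depend on $M,N,k,p,Q$, but never on $\epsilon$. We let $r_0\in(0,1]$ be a small radius, below the injectivity radius of $M$.

For $0\le\epsilon\le1$, set
$$\cE_\epsilon(u)=\cE(u)+\frac\epsilon2\int_M\langle(-\Delta)^ku,u\rangle .$$

\begin{lemma}\label{structure}
There exist $\cN_0,\cN_1\in\cP_{2k}^{2k-1}$ such that the gradient flow of $\cE_\epsilon$ on maps into $N$ is
\begin{equation}\label{reg}
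\partial_tu+(1+\epsilon)(-\Delta)^ku=\cN_0(u)+\epsilon\cN_1(u).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Pi(y)$ be the orthogonal projection onto $T_yN$. For a section $\xi$ of $u^*TN$ we have $\nabla\xi=D\xi-D(\Pi(u))\xi$. Since $\tau-\Delta u\in\cP_2^1$, induction gives
$$\cL^j\tau+(-\Delta)^{j+1}u\in\cP_{2j+2}^{2j+1}.$$
Consider a variation $u_s$ with $X=\partial_su$, and let $e_i$ be a local orthonormal frame. Then
$$\nabla_s\tau=-\cL X+\sum_iR^N(X,du(e_i))du(e_i),$$
and
$$\int_M\langle[\nabla_s,\cL]\xi,\xi'\rangle=\sum_i\int_M\langle R^N(X,du(e_i))\xi,\nabla_i\xi'\rangle+\langle\nabla_i\xi,R^N(X,du(e_i))\xi'\rangle .$$
Hence $\operatorname{grad}E_k+\cL^{k-1}\tau$ is a sum of contractions of $R^N$ with $du\otimes du\otimes\cL^{k-2}\tau$, and with $du\otimes\cL^a\tau\otimes\nabla\cL^b\tau$ where $a+b=k-3$. All these terms lie in $\cP_{2k}^{2k-1}$.

Integration by parts shows that the gradient of $\int Q$ lies in $\cP_{2k}^{2k-2}$. The gradient of the extrinsic term is $\epsilon\Pi(u)(-\Delta)^ku$. Differentiating $(I-\Pi(u))Du=0$ a total of $2k-1$ times gives $(I-\Pi(u))(-\Delta)^ku\in\cP_{2k}^{2k-1}$.
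\end{proof}

Writing $u=\exp_{u_0}X$ turns \eqref{reg} into a semilinear system for a section $X$ of $u_0^*TN$, with principal part $\partial_t+(1+\epsilon)(\nabla^*\nabla)^k$. Standard theory (see \cite{lunardi}) gives a unique maximal smooth solution $u^\epsilon$ with $u^\epsilon(0)=u_0$. It can be continued as long as all its derivatives stay bounded. Moreover, there is $T_0>0$ such that the maps $u^\epsilon$, $0\le\epsilon\le1$, exist on $M\times[0,T_0]$ and are bounded there in every $C^l$.

\begin{defn}
A smooth solution $u:M\times I\to N$ of \eqref{reg}, for some $\epsilon\in[0,1]$, is called $\Lambda$-controlled on the interval $I$ if
$$\sup_{t\in I}\big(\|du(t)\|_{L^2}+\|\tau(u(t))\|_{L^p}\big)+\|\partial_tu\|_{L^2(M\times I)}\le\Lambda .$$
\end{defn}

\begin{lemma}\label{control}
For each $T<\infty$ there is $\Lambda=\Lambda(u_0,T)$ such that every $u^\epsilon$ is $\Lambda$-controlled on the part of $[0,T]$ where it exists. If $Q\ge\kappa e(u)$ with $\kappa>0$, then $\Lambda$ does not depend on $T$.
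\end{lemma}
\begin{proof}
We first show that every smooth map satisfies
\begin{equation}\label{tension}
\|\tau\|_{L^2}^2\le2E+2E_k,\qquad \|\tau\|_{L^p}^2\le C(E+E_k).
\end{equation}
This is trivial for $k=2$, so let $j=k-2\ge1$. By the spectral theorem, $\|\nabla\tau\|_{L^2}^2\le\|\tau\|_{L^2}^2+2E_k$. Hence
$$\|\tau\|_{L^2}^2=-\int_M\langle\nabla\tau,du\rangle\le\frac12\|\tau\|_{L^2}^2+E_k+E,$$
which is the first inequality.

For the second we use Kato's inequality in the form $|e^{-s\cL}f|\le e^{s\Delta}|f|$. It holds for every metric connection on a Riemannian vector bundle over $M$ (see \cite{HSU}). Integrating it against $s^{j/2-1}e^{-s}\,ds$ gives
$$|(1+\cL)^{-j/2}f|\le(1-\Delta)^{-j/2}|f| .$$
Take $f=(1+\cL)^{j/2}\tau$. By \eqref{p},
$$\|\tau\|_{L^p}^2\le C\|f\|_{L^2}^2\le C(\|\tau\|_{L^2}^2+E_k),$$
where $C$ does not depend on the map. This proves \eqref{tension}.

Along the flow we have
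\begin{equation}\label{identity}
\cE_\epsilon(u^\epsilon(t))+\int_0^t\int_M|\partial_tu^\epsilon|^2=\cE_\epsilon(u_0)\le\cE_1(u_0).
\end{equation}
This bounds $E_k$ and $\|\partial_tu^\epsilon\|_{L^2}$, and it bounds $E$ if $Q\ge\kappa e$. In general, \eqref{tension} gives
$$\frac{dE}{dt}=-\int_M\langle\tau,\partial_tu^\epsilon\rangle\le E+E_k+\frac12\int_M|\partial_tu^\epsilon|^2 .$$
Gronwall's inequality and \eqref{tension} finish the proof.
\end{proof}

The next lemma contains all the parabolic regularity theory that we use. Put
$$G(u)=\max_{1\le j\le2k-1}|D^ju|^{1/j},\qquad P_r(x,t)=\overline{B_r(x)}\times[t-r^{2k},t].$$

\begin{lemma}\label{pick}
{\rm(a)} If $u$ solves \eqref{reg} on $P_r(z)$, with $r\le r_0$, and $rG(u)\le K$ there, then $r^{j+2kl}|D^j\partial_t^lu|\le C(j,l,K)$ on $P_{r/2}(z)$.

{\rm(b)} Let $u_i$ solve \eqref{reg}, with $\epsilon=\epsilon_i\in[0,1]$, on $P_{r_i}(z_i)$, where $r_i\le r_0$. Suppose that $r_i\sup_{P_{r_i/2}(z_i)}G(u_i)\to\infty$. Then there are $(y_i,s_i)\in P_{r_i}(z_i)$ and $\lambda_i>0$ with $\lambda_i/r_i\to0$ such that, along a subsequence,
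$$u_i(\exp_{y_i}(\lambda_i\,\cdot),s_i)\to v\quad\text{in }C^{2k-1}_{\rm loc}(\R^n),$$
and $v$ is not constant.
\end{lemma}
\begin{proof}
Rescale space by $\lambda\le1$ and time by $\lambda^{2k}$. A term with $j_1+\dots+j_l=w$ on the right side of \eqref{reg} acquires the factor $\lambda^{2k-w}\le1$. So a bound for $G$ after rescaling gives a bound for the right side. The interior $L^q$-estimates for $\partial_t+(1+\epsilon)(-\Delta)^k$, with $q>n+2k$, then give H\"older bounds for the spatial derivatives of order at most $2k-1$, up to the top of the cylinder (see \cite{solonnikov}). Repeated use of the Schauder estimates proves (a).

For (b), let $\varrho((x,t),(y,s))=\max\{\operatorname{dist}(x,y),|t-s|^{1/2k}\}$. Choose $\zeta_i=(y_i,s_i)$ to maximize $(r_i-\varrho(\cdot,z_i))G(u_i)$ on $P_{r_i}(z_i)$. Set
$$\delta_i=r_i-\varrho(\zeta_i,z_i),\qquad \lambda_i=1/G(u_i)(\zeta_i).$$
Then $\delta_i/\lambda_i\to\infty$, and $G(u_i)\le2/\lambda_i$ on $P_{\delta_i/2}(\zeta_i)\subset P_{r_i}(z_i)$. By (a), the rescaled slices converge along a subsequence. The limit satisfies $G(v)(0)=1$.
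\end{proof}

\begin{lemma}\label{global}
For $\epsilon>0$, the solution $u^\epsilon$ exists for all time.
\end{lemma}
\begin{proof}
By \eqref{identity}, $u^\epsilon(t)$ is bounded in $W^{k,2}$. By \eqref{sub}, it is bounded in $C^{0,\alpha}$ for some $\alpha>0$. Every limit as in Lemma \ref{pick}(b) would therefore be constant. So $G(u^\epsilon)$ stays bounded on finite time intervals, and Lemma \ref{pick}(a) bounds all derivatives.
\end{proof}

\section{Monotonicity formula for the time slices}

In this section we compare the normalized Dirichlet energy
$$\Theta(x,t,r)=r^{2-n}\int_{B_r(x)}e(u(t))$$
at different radii and at different times. Set
$$\beta=2-\frac np>0,\qquad\gamma=\min\Big\{\beta,k-\frac n2\Big\}>0 .$$
If $\|\tau\|_{L^p}\le\Lambda$, then H\"older's inequality gives
\begin{equation}\label{holder}
\|\tau\|_{L^2(B_r)}\le C\Lambda r^{\frac n2-2+\beta}.
\end{equation}
We also use the stress identity, which holds for every smooth map:
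\begin{equation}\label{stress}
\operatorname{div}\big(e(u)g-\langle du\otimes du\rangle\big)=-\langle\tau,du\rangle .
\end{equation}

\begin{lemma}\label{mono}
Let $u$ be $\Lambda$-controlled, fix $(x,t)$, and write $\Theta(r)=\Theta(x,t,r)$. Then for $r\le r_0$,
\begin{equation}\label{mono1}
\Big|\Theta'(r)-r^{2-n}\int_{\partial B_r(x)}|\partial_ru|^2\Big|\le C\big(r\Theta+\Lambda r^{\beta-1}\Theta^{1/2}\big).
\end{equation}
Consequently there is $C_1$ such that, after decreasing $r_0$, we have $e^{C_1r_0^2}\le2$ and
\begin{equation}\label{mono2}
r\mapsto e^{C_1r^2}\Theta(r)^{1/2}+C_1\Lambda r^\beta\quad\text{is nondecreasing on }(0,r_0].
\end{equation}
\end{lemma}
\begin{proof}
Pair \eqref{stress} with the vector field $X=r\partial_r$, which satisfies $DX=I+O(r^2)$. This gives
$$r\int_{\partial B_r}\big(e-|\partial_ru|^2\big)=\big(n-2+O(r^2)\big)\int_{B_r}e-\int_{B_r}\langle\tau,du(X)\rangle .$$
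By \eqref{holder}, the last integral is at most $C\Lambda r^{n-2+\beta}\Theta^{1/2}$ in absolute value. Multiplying by $r^{1-n}$ gives \eqref{mono1}. It follows that $(\Theta^{1/2})'\ge-Cr\Theta^{1/2}-C\Lambda r^{\beta-1}$ wherever $\Theta>0$, and this implies \eqref{mono2}.
\end{proof}

\begin{lemma}\label{time}
Let $u$ be $\Lambda$-controlled on $I$, and let $s,t\in I$. For $\psi\in C^1(M)$,
\begin{equation}\label{time1}
\Big|\int_M\psi\,e(u(t))-\int_M\psi\,e(u(s))\Big|\le C\Lambda^2\|\psi\|_{C^1}|t-s|^{1/2}.
\end{equation}
If $r\le r_0$ and $|t-s|\le r^{2k}$, then
\begin{equation}\label{time2}
\Theta(x,s,r/2)^{1/2}\le2^{\frac{n-2}2}\,\Theta(x,t,r)^{1/2}+C\Lambda r^\gamma .
\end{equation}
\end{lemma}
\begin{proof}
Integration by parts gives
\begin{equation}\label{local}
\frac d{dt}\int_M\psi\,e(u)=-\int_M\big\langle\psi\tau+du(D\psi),\partial_tu\big\rangle ,
\end{equation}
and \eqref{time1} follows. Now take $\psi=\phi^2$, where $0\le\phi\le1$, $\phi=1$ on $B_{r/2}(x)$, $\phi=0$ outside $B_r(x)$, and $|D\phi|\le4/r$. Put
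$$h=r^{2-n}\int_M\phi^2e(u)+\Lambda^2r^{2\beta}.$$
By \eqref{local} and \eqref{holder}, we have $|h'|\le Cr^{-n/2}h^{1/2}\|\partial_tu\|_{L^2(M)}$. Therefore
$$|h(s)^{1/2}-h(t)^{1/2}|\le Cr^{-n/2}|t-s|^{1/2}\Lambda\le C\Lambda r^{k-\frac n2},$$
which gives \eqref{time2}.
\end{proof}

\section{$\eta$-regularity for the regularized flow}

In this section we show that smallness of $\Theta$, at a single time and a single scale, controls all derivatives of the flow.

We recall Schoen's estimate \cite[Theorem 2.2]{schoen}. There is $\eta_0=\eta_0(n,N)>0$ such that a smooth harmonic map $v:B_R\subset\R^n\to N$ with $R^{2-n}\int_{B_R}e(v)\le\eta_0$ satisfies $\sup_{B_{R/2}}|dv|\le C/R$. Hence a smooth harmonic map on $\R^n$ that satisfies this smallness condition for all $R$ is constant. Set $\eta=4^{-n}\eta_0$.

\begin{lemma}\label{small}
For every $\Lambda$ there is $r_1>0$ with the following property. Let $r\le r_1$, let $u$ be $\Lambda$-controlled on $[t-r^{2k},t+r^{2k}]$, and suppose that $\Theta(x,t,r)\le\eta$. Then
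$$r^{j+2kl}|D^j\partial_t^lu|(y,s)\le C(j,l,\Lambda)\quad\text{for }y\in B_{r/16}(x),\ |s-t|\le(r/16)^{2k}.$$
\end{lemma}
\begin{proof}
Let $y\in\overline{B_{r/4}(x)}$ and $|s-t|\le r^{2k}$. Then $\Theta(y,s,r/4)\le2^{n-2}\Theta(x,s,r/2)$. By \eqref{mono2} and \eqref{time2}, for all $\rho\le r/4$,
\begin{equation}\label{allscales}
\Theta(y,s,\rho)^{1/2}\le2^{n-1}\eta^{1/2}+C\Lambda r^\gamma\le\eta_0^{1/2},
\end{equation}
provided that $r_1$ is small.

By Lemma \ref{pick}(a), it is enough to bound $rG(u)$ on $P_{r/8}(x,s)$ for $|s-t|\le(r/16)^{2k}$. Suppose that no bound depending only on $\Lambda$ exists. Apply Lemma \ref{pick}(b) to a sequence of counterexamples, on the cylinders of radius $r/4$. We obtain maps
$$v_i=u_i(\exp_{y_i}(\lambda_i\,\cdot),s_i)$$
that converge in $C^3_{\rm loc}(\R^n)$ to a nonconstant map $v$. With respect to the rescaled metrics, $\|\tau(v_i)\|_{L^p}\le\Lambda\lambda_i^\beta\to0$. So $v$ is harmonic, and hence smooth. By \eqref{allscales}, $R^{2-n}\int_{B_R}e(v)\le\eta_0$ for every $R$. Thus $v$ is constant, a contradiction.
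\end{proof}

\section{Blow-up analysis of the concentration set}

In this section we fix $\Lambda,\delta>0$ and solutions $u_i$ that are $\Lambda$-controlled on $[t_i-\delta,t_i+\delta]$. We assume that
$$e(u_i(t_i))\,dv_g\rightharpoonup\mu$$
as Radon measures. For a measure $\sigma$, write
$$\theta(\sigma,x)=\lim_{r\to0}r^{2-n}\sigma(B_r(x)),\qquad S(\sigma)=\{x:\theta(\sigma,x)>0\}.$$

\begin{lemma}\label{set}
The density $\theta(\mu,x)$ exists everywhere, and $S(\mu)=\{\theta(\mu,\cdot)\ge\eta\}$ is closed. If $x\notin S(\mu)$, then for large $i$ the maps $u_i(\cdot,t_i+\cdot)$ are bounded in every $C^l$ on a fixed neighborhood of $(x,0)$. The set $S(\mu)$ is countably $(n-2)$-rectifiable, and
$$\cH^{n-2}(S(\mu))\le C(\Lambda),\qquad\operatorname{vol}\{\operatorname{dist}(\cdot,S(\mu))<r\}\le C(\Lambda)r^2 .$$
\end{lemma}
\begin{proof}
Property \eqref{mono2} passes to $\mu$ at radii with $\mu(\partial B_r(x))=0$, and then to all radii by continuity from the left. Hence $\theta(\mu,x)$ exists, and $\mu(B_r(x))\le C(\Lambda)r^{n-2}$.

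If $\theta(\mu,x)<\eta$, then Lemma \ref{small} applies at some fixed small radius for all large $i$. This gives the $C^l$-bounds. It also shows that $\mu$ has bounded Lebesgue density near $x$, so that $\theta(\mu,\cdot)=0$ near $x$.

If $x\in S(\mu)$, then \eqref{mono2} gives $\mu(B_r(x))\ge\frac\eta{16}r^{n-2}$ for $r\le r_2(\Lambda)$. So an $r$-separated subset of $S(\mu)$ has at most $C(\Lambda)r^{2-n}$ points. This proves both measure estimates.

For $n=2$ the set $S(\mu)$ is finite. For $n\ge3$, let $\nu$ be the restriction of $\mu$ to $S(\mu)$, and embed $M$ isometrically in a Euclidean space. By differentiation of measures, $\theta(\nu,x)=\theta(\mu,x)\in(0,\infty)$ for $\nu$-a.e.\ $x$. Preiss' theorem \cite{preiss} states that a Radon measure whose $(n-2)$-density exists and is positive and finite almost everywhere is $(n-2)$-rectifiable. The lower density bound gives $\cH^{n-2}\le C\nu$ on $S(\mu)$, so $S(\mu)$ is rectifiable.
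\end{proof}

\begin{thm}\label{spheres}
If $S(\mu)\ne\emptyset$, then there is an integer $d$ with $0\le d\le n-2$ such that $\dim_{\cH}S(\mu)\le d$ and $N$ carries a harmonic $\Sp^l$ with $l=\max\{2,n-d-1\}$.
\end{thm}
\begin{proof}
For each $x_0\in M$, fix coordinates centered at $x_0$ in which $g(x_0)$ is the Euclidean metric. Let $\cM$ be the set of all weak limits $\sigma$ on $\R^n$ of the energy measures of sequences
\begin{equation}\label{seq}
v_j(y)=u_{i_j}(x_j+\lambda_jy,t_{i_j}),\qquad x_j\to x_0,\quad\lambda_j\to0,
\end{equation}
for some $x_0$. Energies are taken in the metrics $g(x_j+\lambda_j\,\cdot)$, which converge smoothly to the Euclidean metric.

A \emph{tangent measure} of $\sigma$ at $y$ is a weak limit of $\lambda^{2-n}\sigma(y+\lambda\,\cdot)$ along a sequence $\lambda\to0$. By a diagonal argument, all tangent measures of $\mu$, and of elements of $\cM$, belong to $\cM$.

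Since $\|\tau(v_j)\|_{L^p}\to0$, every $\sigma\in\cM$ has the following properties.
\begin{itemize}
\item[(a)] By Lemma \ref{mono}, $r^{2-n}\sigma(B_r(y))$ is nondecreasing in $r$ and at most $C(\Lambda)$. For almost all $r<R$, its increment between $r$ and $R$ equals
$$\lim_{j\to\infty}\int_{B_R(y)\setminus B_r(y)}|z-y|^{-n}\,|(z-y)\cdot Dv_j|^2\,dz .$$
\item[(b)] By Lemma \ref{small}, $S(\sigma)=\{\theta(\sigma,\cdot)\ge\eta\}$ is closed. Outside $S(\sigma)$, a subsequence of $v_j$ converges smoothly to a harmonic map $v$, and $\sigma=e(v)\,dy$ there. As in Lemma \ref{set}, $S(\sigma)$ has locally finite $\cH^{n-2}$-measure.
\item[(c)] By \eqref{stress}, for every $X\in C_c^\infty(\R^n,\R^n)$,
$$\int e(v_j)\operatorname{div}X-\sum_{a,b}\langle\partial_av_j,\partial_bv_j\rangle\partial_aX^b\longrightarrow0 .$$
\end{itemize}
Call $\sigma\in\cM$ a \emph{cone} if $r^{2-n}\sigma(B_r(0))$ is a positive constant. Tangent measures at points of $S(\mu)$, or of $S(\sigma)$, are cones. For a cone, put
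$$V(\sigma)=\{y:\theta(\sigma,y)=\theta(\sigma,0)\}\subset S(\sigma).$$

\smallskip\noindent{\bf Claim 5.1.} \emph{Let $\sigma$ be a cone. Then $V(\sigma)$ is a linear subspace of dimension at most $n-2$. In $L^2_{\rm loc}$ we have $y\cdot Dv_j\to0$, and $\partial_zv_j\to0$ for $z\in V(\sigma)$. If $\sigma'$ is a tangent measure of $\sigma$ at $y_0\in S(\sigma)\setminus V(\sigma)$, then $V(\sigma')\supset V(\sigma)+\R y_0$.}

By (a), $y\cdot Dv_j\to0$ in $L^2_{\rm loc}$. Taking $X=\phi(y)y$ in (c) gives
\begin{equation}\label{homog}
\int\big((n-2)\phi+y\cdot D\phi\big)\,d\sigma=0,\qquad\phi\in C_c^\infty(\R^n).
\end{equation}
For any $z$, the ratio $r^{2-n}\sigma(B_r(z))$ tends to $\theta(\sigma,0)$ as $r\to\infty$. If $z\in V(\sigma)$, this ratio is therefore constant. By (a), $(y-z)\cdot Dv_j\to0$, and hence $\partial_zv_j\to0$.

Conversely, suppose that $\partial_zv_j\to0$ in $L^2_{\rm loc}$. Then (c) with $X=\phi z$ shows that $\sigma$ is invariant under translation along $z$, so $z\in V(\sigma)$. Thus $V(\sigma)$ is a subspace, and $\sigma$ is invariant under it. Its dimension is at most $n-2$ by (b).

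The measure $\sigma'$ inherits the invariance under $V(\sigma)$. Rescaling \eqref{homog} about $y_0$ gives $\int y_0\cdot D\phi\,d\sigma'=0$, so $\sigma'$ is also invariant along $y_0$. This proves Claim 5.1.

\smallskip
Let $d$ be the largest value of $\dim V(\sigma)$ among all cones.

\smallskip\noindent{\bf Claim 5.2.} $\dim_{\cH}S(\mu)\le d$.

This is Federer's dimension reduction (see \cite[Appendix A]{simon}). Suppose that $\cH^s(S(\mu))>0$ with $s>0$. At $\cH^s$-a.e.\ point $x$ of a closed set $S$, we have
$$\limsup_{r\to0}r^{-s}\cH^s_\infty(S\cap\overline{B_r(x)})>0 .$$
By monotonicity and the lower bound $\theta\ge\eta$, limits of singular points of the rescaled measures are singular points of the tangent measure. Since $\cH^s_\infty$ is upper semicontinuous on compact sets, some tangent measure $\sigma$ at such a point of $S(\mu)$ has $\cH^s(S(\sigma))>0$.

Among the cones with this property, choose one for which $\dim V(\sigma)$ is largest. If $\cH^s(S(\sigma)\setminus V(\sigma))>0$, we can repeat the argument at a point of $S(\sigma)\setminus V(\sigma)$, and Claim 5.1 contradicts maximality. So $\cH^s(V(\sigma))>0$, and $s\le d$. This proves Claim 5.2.

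\smallskip
Now fix a cone $\sigma$ for which $V=V(\sigma)$ has dimension $d$, and a sequence \eqref{seq} that generates it. By Claim 5.1 and the maximality of $d$, we have $S(\sigma)=V$.

\smallskip\noindent{\bf Claim 5.3.} \emph{If $d\le n-3$, then $N$ carries a harmonic $\Sp^{n-d-1}$.}

The upper bound in (a) gives $\sigma(V)=0$. So the smooth harmonic map $v:\R^n\setminus V\to N$ in (b) is not constant. By Claim 5.1, it is invariant under dilations and under translations along $V$. Its restriction to the unit sphere of $V^\perp$ is the required map.

\smallskip\noindent{\bf Claim 5.4.} \emph{If $d=n-2$, then $N$ carries a harmonic $\Sp^2$.}

Write $y=(y',z)\in\R^2\times V$. When $n=2$, the variable $z$ is omitted. The functions
$$f_j(z)=\int_{|y'|<2}|D_zv_j|^2(y',z)\,dy'$$
tend to zero in $L^1_{\rm loc}(V)$. By the weak $L^1$-estimate for the maximal function, there are points $z_j\in V$ with $|z_j|\le1$ such that
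\begin{equation}\label{maximal}
\sup_{0<\rho\le1}\rho^{2-n}\int_{|z-z_j|<\rho}f_j\,dz\longrightarrow0 .
\end{equation}
Let $q_j(\rho)$ be the maximum, over $|y'|\le1$, of the normalized energy of $v_j$ on the ball of radius $\rho$ centered at $(y',z_j)$. The function $q_j$ is continuous, and $q_j(0+)=0$ because $v_j$ is smooth. Since $V=S(\sigma)$, we have $\liminf_jq_j(\rho)\ge\eta$ for each fixed $\rho>0$. Hence there are $\rho_j\to0$ with $q_j(\rho_j)=\eta/2$.

Let the maximum be attained at $y'_j$. The convergence of $v_j$ is smooth outside $V$, so $y_j'\to0$. The maps
$$\widetilde v_j(y)=v_j\big((y'_j,z_j)+\rho_jy\big)$$
are again of the form \eqref{seq}. After passing to a subsequence, they generate some $\widetilde\sigma\in\cM$. By \eqref{maximal}, $D_z\widetilde v_j\to0$ in $L^2_{\rm loc}$. So $\widetilde\sigma$ is invariant under $V$, by (c).

By the choice of $\rho_j$ and by (a), we have $\theta(\widetilde\sigma,(y',0))\le\eta/2$ for every $y'\in\R^2$. Together with (b) and the invariance under $V$, this gives $S(\widetilde\sigma)=\emptyset$. Therefore a subsequence of $\widetilde v_j$ converges smoothly on $\R^n$ to a harmonic map $\widetilde v=\widetilde v(y')$ with $\int_{B_1}e(\widetilde v)=\eta/2$.

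The bound $\widetilde\sigma(B_R)\le C(\Lambda)R^{n-2}$ shows that $\widetilde v$ has finite energy on $\R^2$. By the removable singularity theorem of Sacks--Uhlenbeck \cite{SU}, it extends to a nonconstant smooth harmonic map on $\Sp^2$. This proves Claim 5.4, and the theorem follows.
\end{proof}

\section{Global solutions of \eqref{flow} and proofs of the main results}

In this section we let $\epsilon$ tend to zero in the solutions given by Lemma \ref{global}.

\medskip\noindent{\bf Proof of Theorem \ref{existence}.}
By Lemma \ref{control}, the maps $u^\epsilon$ are $\Lambda(u_0,T)$-controlled on $[0,T]$ for every $T$. By \eqref{time1}, Rellich's theorem and the Arzel\`a--Ascoli theorem, there is a sequence $\epsilon_i\to0$ such that $u_i=u^{\epsilon_i}$ satisfies
$$u_i\to u\ \text{ in }C([0,T];L^2)\ \text{ for all }T,\qquad e(u_i(t))\,dv_g\rightharpoonup\mu_t\ \text{ for every }t\ge0 .$$
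The map $t\mapsto\mu_t$ is weakly continuous. We also have $u\in L^\infty(0,T;H^1)$, and $\partial_tu_i\rightharpoonup\partial_tu$ in $L^2(M\times(0,\infty))$. Define
$$\Sigma=\{(x,t):x\in S(\mu_t)\}.$$

The uniform short time bounds show that $\Sigma_t=\emptyset$ for $t\le T_0$. For $t\ge T_0$, we apply Lemma \ref{set} with $t_i=t$ and $\delta=T_0$. This gives (ii). It also shows that each point outside $\Sigma$ has a space-time neighborhood on which the $u_i$ are bounded in every $C^l$. Such a neighborhood does not meet $\Sigma$, so $\Sigma$ is closed. Moreover, $u_i\to u$ smoothly on compact sets outside $\Sigma$. Passing to the limit in \eqref{reg} proves (i).

Inequality \eqref{ineq} follows from \eqref{identity} and Fatou's lemma, because $\cE_{\epsilon_i}(u_0)\to\cE(u_0)$. Fatou's lemma also gives $\|\tau(u(t))\|_{L^p(M\setminus\Sigma_t)}\le\Lambda$.

A compact set of finite $\cH^{n-2}$-measure has zero $2$-capacity. So there are Lipschitz functions $0\le\chi_j\le1$ that vanish near $\Sigma_t$, tend to $1$ almost everywhere, and satisfy $\|D\chi_j\|_{L^2}\to0$. Test the identity $\Delta u+A(u)(du,du)=\tau$ with $\chi_j\phi$, where $\phi$ is smooth, and let $j\to\infty$. This shows that the identity holds on all of $M$ in the sense of distributions, and proves (iii).

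Finally, let $T_*=\inf\{t:\Sigma_t\ne\emptyset\}$, and let $T_{\max}$ be the maximal existence time of the classical solution $u^0$. By uniqueness of smooth solutions, $T_*\le T_{\max}$ and $u=u^0$ on $[0,T_*)$.

Suppose that $T_*<T_{\max}$. For $t<T_*$ we have $\mu_t=e(u^0(t))\,dv_g$. By weak continuity, the same holds at $t=T_*$, so $\Sigma_{T_*}=\emptyset$. But $\Sigma$ is closed and $M$ is compact, so $\Sigma_{T_*}\neq\emptyset$. This contradiction proves (iv). \hfill\qed

\medskip\noindent{\bf Proof of Theorem \ref{dimension}.}
Let $\Sigma$ be the set just constructed, and suppose that $\Sigma_t=S(\mu_t)$ is not empty. Theorem \ref{spheres} gives an integer $d\ge0$ with $\dim_{\cH}\Sigma_t\le d$, and a harmonic $\Sp^l$ with $l=\max\{2,n-d-1\}$. The hypothesis forces $l\ge m+1\ge3$. Hence $l=n-d-1$ and $d\le n-m-2$. This is impossible if $m\ge n-1$. \hfill\qed

\medskip\noindent{\bf Proof of Corollary \ref{smooth}.}
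By Theorem \ref{dimension}, $\Sigma=\emptyset$. So the classical solution $u$ is global, by Theorem \ref{existence}(iv).

If $Q\ge\kappa e(u)$, then Lemma \ref{control} shows that $u$ is $\Lambda$-controlled on $[0,\infty)$. Given any sequence $t_i\to\infty$, pass to a subsequence along which $e(u(t_i))\,dv_g\rightharpoonup\mu$. Theorem \ref{spheres} gives $S(\mu)=\emptyset$, as in the previous proof. By Lemma \ref{set} and the compactness of $M$, all derivatives of $u$ at the times $t_i$ are bounded. Since the sequence was arbitrary, they are bounded uniformly in time.

By \eqref{identity}, there are $t_i\to\infty$ with $\|\partial_tu(t_i)\|_{L^2}\to0$. A subsequence of $u(t_i)$ converges smoothly, and its limit is a critical point of $\cE$. \hfill\qed

\end{document}
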